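# NONPERTURBATIVE TWO-SPIN CORRESPONDENCE FOR THE SPIN-1 HALDANE SYSTEM WITH AN IMPURITY BOND

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The singlet and triplet levels of the anisotropic spin-1 chain with an impurity bond of strength $\kappa$ are compared with those of two coupled spin-1/2 spins, without assuming that $\kappa$ or the anisotropy is small. For every $\kappa>0$ we bound the effective exchange from below by the magnetic moment on the impurity bond, and from above by the bond energy. Both bounds become equalities at weak coupling. The lower bound follows from a matrix-valued form of Gaussian domination. We also determine the sign of the effective anisotropy for every $\kappa>0$, and prove that a weak bond strictly enhances the bare anisotropy. For the Heisenberg ring, the bounds place a triplet inside the Haldane gap in explicit ranges of weak and of strong bonds.

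&nbsp;

A broken bond in the spin-1 Haldane chain[1] releases two spin-1/2 degrees of freedom, which Kennedy[2] observed as a nearly degenerate singlet and triplet. Kaburagi and Tonegawa[3] reconnected them by a weak bond and obtained, with matrix-product trial states, a two-spin Hamiltonian for the four levels in a magnetic field. Their result is variational and of first order in the bond strength. Sørensen and Affleck[4] expressed the first-order exchange through the true edge moment and computed it numerically. Wang and Mallwitz[5] followed the triplet numerically to strong bonds, and Batista, Hallberg and Aligia[6] treated anisotropic segments. On the rigorous side, Del Vecchio *et al.*[7] controlled the four levels for small perturbations of the AKLT model. The Haldane gap itself now has a computer-assisted proof[8], sharpened by Lu[9], from which Tasaki[10,11] deduced the uniqueness and the topological index of the translation-invariant ground state. These rigorous works do not determine the impurity levels of the Heisenberg chain.

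Our aim is to replace the first-order variational correspondence of ref. 3 by statements that hold for the exact levels at every bond strength. We consider

$$\mathcal H=\mathcal H_\kappa-g\,(H_xS^x_{\rm total}+H_zS^z_{\rm total}),\tag{1a}$$

$$\mathcal H_\kappa=\sum_{\ell=1}^{N-1}h_{\ell,\ell+1}+Jd\sum_{\ell=1}^N(S^z_\ell)^2+\kappa\,h_{N,1},\tag{1b}$$

$$h_{\ell,\ell'}=J\,(S^x_\ell S^x_{\ell'}+S^y_\ell S^y_{\ell'}+\lambda S^z_\ell S^z_{\ell'}),\tag{1c}$$

with $J,\lambda>0$ and even $N\ge4$. We take $\kappa>0$ unless stated otherwise, and call this system the *ring*.

We also treat the *capped chain*, the usual geometry of numerical work[12]. In it the bond $h_{N/2,N/2+1}$ opposite to the impurity is replaced by $h_{N/2,a}+h_{b,N/2+1}$, where $a$ and $b$ are additional spin-1/2 spins, included in $\vec S_{\rm total}$. Both systems are connected, bipartite and symmetric under the mirror $\ell\leftrightarrow N+1-\ell$, $a\leftrightarrow b$.

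We call the anisotropy *easy-plane* if $\lambda\le1$, $d\ge0$, and *easy-axis* if $\lambda\ge1$, $d\le0$. The isotropic point $\lambda=1$, $d=0$ is excluded from both.

The two-spin Hamiltonian of ref. 3 is

$$\mathcal H^{\rm phe}=\bar J\,(s_1^xs_2^x+s_1^ys_2^y+\bar\lambda s_1^zs_2^z)-\bar g_xH_x(s_1^x+s_2^x)-\bar g_zH_z(s_1^z+s_2^z).\tag{2}$$

To compare it with (1), let $M$ be the eigenvalue of $S^z_{\rm total}$ and put $R_x=\exp(i\pi S^x_{\rm total})$. We single out four normalized eigenstates of $\mathcal H_\kappa$:

- $\Omega$, a lowest state with $M=0$ and $R_x=+1$, of energy $E_{\rm s}$;
- $\psi_0$, a lowest state with $M=0$ and $R_x=-1$, of energy $E_{\rm s}+\Delta_0$;
- $\psi_+$, a lowest state with $M=1$, and $\psi_-=R_x\psi_+$, both of energy $E_{\rm s}+\Delta_1$.

For $H_x=0$ and any $H_z$, these four levels agree with those of (2), up to a constant, precisely when

$$\bar J=\Delta_0,\qquad\bar\lambda=2\Delta_1/\Delta_0-1,\qquad\bar g_z=g.\tag{3}$$

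We take (3) as the definition of the exact constants. The problem is to relate them to the microscopic system. With $\vec B=\vec S_1+\vec S_N$ the total spin of the impurity bond, we introduce the local quantities

$$m_z=\langle\psi_+|B^z|\psi_+\rangle,\qquad m_\perp=\frac{|\langle\psi_+|B^x+iB^y|\psi_0\rangle|}{\sqrt2},\qquad e_\perp=-\langle\Omega|S_1^xS_N^x+S_1^yS_N^y|\Omega\rangle.\tag{4}$$

We shall prove the following four statements.

(I) In both geometries, for all $\lambda>0$, $d$, $\kappa>0$ and $N$, we have $\bar J>0$ and

$$\bar J\,(2+\bar\lambda)\ \ge\ \kappa J\,(2m_\perp^2+\lambda m_z^2).\tag{5}$$

(II) For the same parameters, the capped chain satisfies

$$\bar J\ \le\ 2\kappa J\min(e_\perp,1).\tag{6}$$

The ring satisfies the corresponding inequality (13) below. For the isotropic ring,

$$\limsup_{N\to\infty}\bar J\le2\kappa J\quad(\kappa>0),\qquad\limsup_{N\to\infty}\bar J\le\frac{128\,J}{9(\kappa-8)}\quad(\kappa>8).\tag{7}$$

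(III) In both geometries and for all $\kappa>0$ and $N$, easy-plane anisotropy gives $-1<\bar\lambda<1$, and easy-axis anisotropy gives $\bar\lambda>1$.

(IV) For the capped chain that is isotropic, easy-plane or easy-axis, (2) is exact to first order in $\kappa$ and the field, with the constants (18). Both (5) and (6) are equalities at order $\kappa$. As $\kappa\to0$, the limit of $\bar\lambda$ is strictly below $\lambda$ for easy-plane anisotropy and strictly above $\lambda$ for easy-axis anisotropy.

No gap is assumed in any of these statements. Among them, only (7) relies on computer-assisted results.

We begin with (I). We shall repeatedly use the Perron–Frobenius theorem: a connected real symmetric matrix with nonpositive off-diagonal elements has a nondegenerate lowest eigenvalue, with a strictly positive eigenvector. After a $\pi$ rotation of one sublattice about the $z$ axis, it applies to $\mathcal H_\kappa$ in the $S^z$ basis at each fixed $M$[13]. In particular, the lowest level with $M=0$ is nondegenerate.

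Let $\mathfrak h$ be the Hilbert space of the half containing the sites $1,\dots,N/2$ (and $a$), and let $\mathcal H_L$ be the part of $\mathcal H_\kappa$ inside this half. The mirror identifies the other half with $\mathfrak h$. If $\Theta$ is time reversal on $\mathfrak h$, the rule $u\otimes\Theta v\mapsto|u\rangle\langle v|$ identifies states with operators $X$ on $\mathfrak h$, with norm $\|X\|^2={\rm Tr}\,X^\dagger X$.

A spin component $S$ of the first half then acts as $X\mapsto SX$, and its mirror image acts as $X\mapsto-XS$. Thus $B^\mu$ acts as $[S_1^\mu,X]$. Completing the square on the bonds that cross the mirror gives

$$\mathcal H_\kappa X=KX+XK+\frac12\sum_cw_c\,[S_c,[S_c,X]],\qquad K=\mathcal H_L-\frac12\sum_cw_cS_c^2.\tag{8}$$

Here $S_c$ runs over $S_1^x,S_1^y,S_1^z$, with weights $w_c=\kappa J,\kappa J,\kappa J\lambda$. For the ring it also runs over the components of $\vec S_{N/2}$, with weights $J,J,J\lambda$.

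We need the trace inequality that underlies Gaussian domination[14]. Let $X$ be a rectangular matrix, and put $X_l=(XX^\dagger)^{1/2}$ and $X_r=(X^\dagger X)^{1/2}$. For Hermitian $A$ and $C$,

$$\|AX-XC\|^2\ \ge\ \tfrac12\|[A,X_l]\|^2+\tfrac12\|[C,X_r]\|^2.\tag{9}$$

To check this, write $X=\sum_is_i|u_i\rangle\langle v_i|$ with $s_i>0$. The terms containing $A^2$ and $C^2$ are the same on both sides. For the cross terms one uses

$$2\Big|\sum_{i,j}s_is_j\langle u_i|A|u_j\rangle\langle v_j|C|v_i\rangle\Big|\le\sum_{i,j}s_is_j\big(|\langle u_i|A|u_j\rangle|^2+|\langle v_i|C|v_j\rangle|^2\big).$$

By (9), the energy of $X$ is at least the mean of the energies of $X_l$ and $X_r$, which have the same norm as $X$. Hence any operator of the form (8), with Hermitian $K$ and $S_c$ and with $w_c\ge0$, has a positive semidefinite lowest eigenvector.

Such an eigenvector has positive trace, so it overlaps the identity operator, as in ref. 15. The identity is a state of total spin zero. Therefore $E_{\rm s}$ is the ground-state energy, and the nondegeneracy at $M=0$ gives $\bar J=\Delta_0>0$.

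Ordinary Gaussian domination shifts $S_c$ by a number. We shift it by a matrix instead. On $\mathfrak h\otimes\mathbb C^r$ put

$$K'=K\otimes1,\qquad A_c=S_c\otimes1-1\otimes L_c,$$

where the $L_c$ are arbitrary Hermitian $r\times r$ matrices, which need not commute. Let $\mathcal H^*$ be the operator (8) formed with $K'$ and $A_c$ in place of $K$ and $S_c$.

The partial trace over $\mathbb C^r$ annihilates every commutator $[1\otimes L_c,Y]$. Consequently

$${\rm Tr}_{\mathbb C^r}(\mathcal H^*Y)=\mathcal H_\kappa({\rm Tr}_{\mathbb C^r}Y).$$

A positive semidefinite lowest eigenvector of $\mathcal H^*$ has a nonzero partial trace, which is then an eigenvector of $\mathcal H_\kappa$ with the same eigenvalue. It follows that $\mathcal H^*\ge E_{\rm s}$ for every choice of the $L_c$.

Now let $P$ be any orthogonal projector of rank $r$ on the states of the whole system. Choose an orthonormal basis $\phi_1,\dots,\phi_r$ of its range, with corresponding operators $X_k$. Form the column $X=\sum_kX_k\otimes|k\rangle$, which maps $\mathfrak h$ into $\mathfrak h\otimes\mathbb C^r$.

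For $S_c=S_1^\mu$ take $(L_c)_{kl}=\langle\phi_l|B^\mu|\phi_k\rangle$, and on the opposite bond take $L_c=0$. On the impurity bond, the $k$-th entry of $A_cX-XS_c$ is then the state $(1-P)B^\mu\phi_k$. Writing $w_\mu$ for the three impurity weights, we obtain

$$\begin{aligned}{\rm Tr}\,P\mathcal H_\kappa-\frac12\sum_\mu w_\mu{\rm Tr}(PB^\mu P)^2&={\rm Tr}\,K'X_l^2+{\rm Tr}\,KX_r^2+\frac12\sum_cw_c\|A_cX-XS_c\|^2\\&\ge\tfrac12\langle X_l,\mathcal H^*X_l\rangle+\tfrac12\langle X_r,\mathcal H_\kappa X_r\rangle\ \ge\ rE_{\rm s},\end{aligned}$$

where we used (9) and $\|X_l\|^2=\|X_r\|^2=r$. Thus every projector satisfies

$${\rm Tr}\,P(\mathcal H_\kappa-E_{\rm s})\ \ge\ \frac{\kappa J}2\Big\{{\rm Tr}(PB^xP)^2+{\rm Tr}(PB^yP)^2+\lambda\,{\rm Tr}(PB^zP)^2\Big\}.\tag{10}$$

Let $P$ project onto $\psi_+,\psi_0,\psi_-$. The left side of (10) is $2\Delta_1+\Delta_0=\bar J(2+\bar\lambda)$. By conservation of $M$ and the symmetry $R_x$, the three traces on the right are $2m_\perp^2$, $2m_\perp^2$ and $2m_z^2$. This proves (5).

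At the isotropic point the three states form one triplet[13], so that $\bar\lambda=1$ and $m_\perp=|m_z|$. Then (5) reads

$$\bar J\ge\kappa J\,m_z^2.\tag{11}$$

The known numerical shift, which is the case $r=1$ of (10), gives only half of this value.

We next prove (II). The idea is that a half twist on one bond changes the parity of the Haldane ground state, as is familiar from level spectroscopy[16]. Let $Q=\sum_\ell\theta_\ell S_\ell^z$ with real $\theta_\ell$, and let $f$ be a real odd function. The state $f(Q)\Omega$ has $M=0$ and $R_x=-1$. In the rotated $S^z$ basis, where $\Omega(\sigma)>0$, the variational principle gives

$$\Delta_0\|f(Q)\Omega\|^2\le\sum_{\{\sigma,\sigma'\}}|\langle\sigma|\mathcal H_\kappa|\sigma'\rangle|\,\Omega(\sigma)\Omega(\sigma')\,\big[f(Q(\sigma))-f(Q(\sigma'))\big]^2.\tag{12}$$

The sum runs over unordered pairs of distinct configurations, and its right side is the expectation of $\mathcal H_\kappa-E_{\rm s}$ in $f(Q)\Omega$. On a spin-1 bond of coupling $J_b$, each nonzero matrix element in (12) equals $J_b$. The sum over that bond without the last factor equals $-\frac12J_b\langle S^xS^x+S^yS^y\rangle$, which is at most $J_b/\sqrt2$.

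For the ring, choose $n\ge1$ and $1\le j\le N-n$. Put $\theta_\ell=1$ for $\ell\le j$, $\theta_{j+k}=1-k/n$ for $1\le k\le n$, and $\theta_\ell=0$ for $\ell>j+n$. Then $e^{2\pi iQ}$ is the Affleck–Lieb twist operator[17],

$$U_{j,n}=\exp\Big(-2\pi i\sum_{k=1}^n\frac kn\,S^z_{j+k}\Big),\qquad z={\rm Re}\,\langle\Omega|U_{j,n}|\Omega\rangle.$$

We use two functions. The first is $f_1(Q)=\sin\pi Q$. The second, $f_2$, equals $f_1$ for $|Q|\le1/2$ and equals the sign of $Q$ otherwise. Both satisfy $\|f(Q)\Omega\|^2\ge(1-z)/2$, and both have slope at most $\pi$. The $n$ host bonds on which $\theta$ varies therefore contribute at most $\pi^2J/(\sqrt2\,n)<7J/n$ to (12).

Across the impurity bond, $Q$ changes by $\pm1$. For $f_1$, this bond contributes at most $2\kappa Je_\perp$. For $f_2$ we use $2\Omega(\sigma)\Omega(\sigma')\le\Omega(\sigma)^2+\Omega(\sigma')^2$, and note that the bond connects each $\sigma$ to at most one configuration in each direction. Its contribution is then at most

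$$\frac{\kappa J}2\max_Q\Big\{[f_2(Q+1)-f_2(Q)]^2+[f_2(Q-1)-f_2(Q)]^2\Big\}\le2\kappa J.$$

Indeed, the braces equal $2+2f_2(Q)^2\le4$ for $|Q|\le1/2$, and otherwise one of the two terms vanishes. We conclude that, for all parameters,

$$\frac{1-z}2\,\bar J\ \le\ 2\kappa J\min(e_\perp,1)+\frac{7J}n.\tag{13}$$

For the capped chain we take $\theta=1$ on one half, including its cap, and $\theta=0$ on the other. Then $Q$ is half an odd integer, $\|f(Q)\Omega\|=1$, and no host bond contributes. This gives (6).

To obtain (7) we use two results of Tasaki on the infinite isotropic chain. First, it has exactly one translation-invariant state $\omega$ that satisfies the ground-state condition $\omega(A^\dagger[\mathcal H,A])\ge0$ for all local $A$[10]. Second, this state has twist index $-1$, so that $\omega(U_{0,n})\to-1$ as $n\to\infty$ through even values[10,11].

Fix $\kappa$ and average the state $\Omega$ over the $N$ translations of the ring. Every limit as $N\to\infty$ is translation invariant. It also satisfies the ground-state condition, since all but a bounded number of the translates of a local $A$ avoid the impurity. Hence it equals $\omega$.

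The average of $z$ over $j$ therefore tends to ${\rm Re}\,\omega(U_{0,n})$. We choose $j$ so that $z$ does not exceed its average, and let first $N\to\infty$ and then $n\to\infty$ in (13). This proves the first bound in (7). The same argument applies at any $(\lambda,d)$ where the translation-invariant ground state is unique and has index $-1$.

For a strong bond we set $\theta_1=0$ and take $j\ge2$, which moves the jump of $\theta$ to the bond $(1,2)$. Since $\Omega$ is a mirror-symmetric singlet, $f_1$ now gives

$$\frac{1-z}2\,\bar J\le-\frac23J\langle\Omega|W|\Omega\rangle+\frac{7J}n,\qquad W=\vec S_1\cdot\vec S_2+\vec S_N\cdot\vec S_{N-1}.\tag{14}$$

Let $E(t)$ be the ground-state energy when the two bonds in $W$ have coupling $tJ$. The trial state $\Omega$ gives $E(2)\le E(1)+J\langle\Omega|W|\Omega\rangle$. The ground state at $t=0$, in which the impurity bond forms a singlet, gives $E(1)\le E(0)$.

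Let $\Pi$ project onto that bond singlet. We have

$$\vec S_1\cdot\vec S_N+2\ge1-\Pi,\qquad W\ge-4,\qquad\Pi W\Pi=0,\qquad\Pi W^2\Pi=\tfrac23(\vec S_2-\vec S_{N-1})^2\Pi\le\tfrac{16}3.$$

For $\kappa>8$, the block form with respect to $\Pi$ then yields $\kappa(1-\Pi)+2W\ge-64/[3(\kappa-8)]$. Therefore

$$-J\langle\Omega|W|\Omega\rangle\le E(0)-E(2)\le\frac{64J}{3(\kappa-8)}.$$

Inserting this in (14) and taking the same limits proves the second bound in (7).

We turn to (III). We quantize the spins along $x$ and rotate one sublattice by $\pi$ about this axis; sign rules of this kind are discussed in ref. 18. Let $T^\pm$ be the ladder operators of $S^x$, with nonnegative matrix elements. Put $(u,v)=(y,z)$ for easy-plane anisotropy and $(u,v)=(z,y)$ for easy-axis anisotropy. We may choose the phases so that

$$S^u=\frac{T^++T^-}2,\qquad S^v=\pm\frac{T^+-T^-}{2i}.\tag{15}$$

In both cases the off-diagonal parts of $h_{\ell,\ell'}$ and of the single-ion term are

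$$-\frac J4\Big[(1+\lambda)\,T_\ell^+T_{\ell'}^-+|1-\lambda|\,T_\ell^+T_{\ell'}^++{\rm h.c.}\Big],\qquad-\frac{J|d|}4\Big[(T_\ell^+)^2+{\rm h.c.}\Big].\tag{16}$$

All these elements are nonpositive. The terms $T^+T^-$ connect all configurations with the same $S^x_{\rm total}$. The other terms, of which at least one kind is present, connect values of $S^x_{\rm total}$ that differ by 2. Hence each of the sectors $R_x=\pm1$ has a nondegenerate, strictly positive lowest state. These states are $\Omega$ and a state that we call $\varphi$.

Since $(S^z_{\rm total})^2$ commutes with $\mathcal H_\kappa$ and $R_x$, the state $\varphi$ has a definite $|M|$. By (15), $\langle\varphi|S_1^u|\Omega\rangle\ne0$. Thus $\varphi$ has $|M|=1$ in the easy-plane case and $M=0$ in the easy-axis case.

Both $\psi_0$ and $\psi_+-\psi_-$ lie in the sector $R_x=-1$. The nondegeneracy of $\varphi$ therefore gives $\Delta_1<\Delta_0$ in the first case and $\Delta_0<\Delta_1$ in the second. Moreover $\Delta_1>0$, because $\psi_++\psi_-$ has $R_x=+1$ and is orthogonal to $\Omega$. By (3), this is (III).

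It remains to prove (IV). At $\kappa=0$ the capped chain consists of two copies of $\mathcal H_L$. We claim that the ground level of $\mathcal H_L$ is exactly one doublet, with $M=\pm1/2$.

At the isotropic point this is the Lieb–Mattis theorem[13], since the sublattice spins differ by 1/2. For either type of anisotropy, (16) gives one lowest state in each of the sectors $S^x_{\rm total}\in\pm\frac12+2\mathbb Z$. A $\pi$ rotation about $z$ exchanges these sectors, so the ground level is exactly twofold. The parameter region is connected through the isotropic point, and continuity fixes $M=\pm1/2$ throughout.

We identify the doublet with a spin $\vec s_1$, on which rotations about $z$ and the $\pi$ rotation about $x$ act in the standard way. Let $\vec S_L$ be the total spin of the half. These symmetries fix the projections onto the doublet as

$$S_1^{x,y}\to\alpha_xs_1^{x,y},\qquad S_1^z\to\alpha_zs_1^z,\qquad S_L^{x,y}\to\eta\,s_1^{x,y},\qquad S_L^z\to s_1^z,\tag{17}$$

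with real coefficients. Here $\alpha_x\ne0$, because both doublet states are strictly positive in the rotated $S^z$ basis. The projection of the impurity and Zeeman terms is therefore (2), with

$$\bar J\leftrightarrow\kappa J\alpha_x^2,\qquad\bar\lambda\leftrightarrow\lambda\,\alpha_z^2/\alpha_x^2,\qquad\bar g_z\leftrightarrow g,\qquad\bar g_x\leftrightarrow g\,\eta.\tag{18}$$

The isotropic case of the first relation is that of ref. 4.

Let $\gamma>0$ be the gap above the doublet. Let $V$ be the sum of the impurity and Zeeman terms, with $\kappa$ of either sign, and suppose that its operator norm $w$ is at most $\gamma/4$. Let $P_0$ project onto the four unperturbed ground states, whose energy we take as zero. Bounding the off-diagonal blocks of $V$ gives

$$\mathcal H\ \ge\ P_0VP_0-\frac{w^2}{\gamma-2w}\,P_0+w\,(1-P_0).$$

Together with the min-max principle, this shows that the four lowest levels of $\mathcal H$ differ from those of (2) and (18) by at most $2w^2/\gamma$.

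Each of $\Omega,\psi_0,\psi_\pm$ is the only low-lying state in its symmetry sector. As $\kappa\to+0$ they therefore tend to the two-spin singlet and triplet, so that

$$m_\perp\to|\alpha_x|,\qquad m_z\to\alpha_z,\qquad e_\perp\to\alpha_x^2/2.$$

By (6) and (18), $\alpha_x^2\le2$. Both (5) and (6) are then equalities at order $\kappa$, so their prefactors cannot be improved.

To compare $\alpha_x$ with $\alpha_z$, let $\chi$ and $\chi'$ be the two positive ground states of $\mathcal H_L$ in the $S^x$ basis. They are the eigenstates of $s_1^x$, and both numbers $t_\pm=\langle\chi'|T_1^\pm|\chi\rangle$ are strictly positive. With $\alpha_y=\alpha_x$, equations (15) and (17) give

$$|\alpha_u|=t_++t_-\ >\ |t_+-t_-|=|\alpha_v|.\tag{19}$$

This is an analogue, for edge moments, of a correlation inequality of Ueltschi[19]. By (18), the weak-coupling value of $\bar\lambda$ lies in $[0,\lambda)$ for easy-plane anisotropy and exceeds $\lambda$ for easy-axis anisotropy. This completes (IV).

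We can now assess the variational exchange of ref. 3,

$$\bar J_{\rm var}=2\kappa J\,\frac{(4-d)(4-2\lambda+d)}{(4-\lambda)^2}.$$

Its maximum over $(\lambda,d)$ is $2\kappa J$. By (II), this maximum bounds the exact exchange at every $\kappa>0$. By (7), the linear growth must eventually reverse, since $\bar J$ is at most of order $J/\kappa$ for a strong bond.

At the isotropic point, $\bar J_{\rm var}=16\kappa J/9$ strictly overestimates the first-order exchange of every capped chain. To see this, let $p$ be the probability in the doublet that the spins other than $\vec S_1$ have total spin 1/2 rather than 3/2. Then $\frac34\alpha_z=\langle\vec S_1\cdot\vec S_L\rangle=p-\frac12(1-p)$, so $\alpha_z=2p-\frac23$. Configurations with $S_1^z=-1$ have positive weight in the state $M=1/2$, and hence $p<1$ and $\alpha_z^2<16/9$. The numerical value is about 1.13[4].

Finally we collect the consequences for the energy versus magnetic-field diagram. In a longitudinal field the four levels are exactly the straight lines of (2), and $\psi_+$ crosses the singlet at $gH_z=\Delta_1$. Their zero-field order is fixed by (III) at every $\kappa>0$.

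In a transverse field the Zeeman term is diagonal in the basis used for (16). For either type of anisotropy, the lowest level of each sector $R_x=\pm1$ thus remains nondegenerate at every $H_x$. The ground state can then change only through a crossing of these two levels, as in (2).

The gap of the clean isotropic ring exceeds $0.0729J$ for all even $N\ge36$[9]. By (7), the impurity triplet of a sufficiently long isotropic ring lies below this gap whenever $0<\kappa\le0.036$ or $\kappa\ge204$.

The results have three limitations. We have not bounded $m_\perp$ and $m_z$ from below uniformly in $N$, so (5) alone does not establish a gap in the infinite system. For intermediate $\kappa$, the triplet levels are the lowest of their symmetry sectors but need not be separated from the continuum. Lastly, the error estimate in (IV) holds at each fixed $N$. For $H_x=0$ the Zeeman term is conserved and may be omitted from $w$, so the estimate is then uniform in $N$ whenever $\gamma$ is bounded below. We claim no such uniformity in a transverse field.
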